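\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\title{Total $Q$-prime curvature of Levi-degenerate hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\pa}{\partial}
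\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\conj}{\overline}
\newcommand{\up}{\Upsilon}
\newcommand{\TQ}{\overline{Q}{}'}

\begin{document}

\begin{abstract}
The total $Q$-prime curvature is a global CR invariant of strictly pseudoconvex boundaries. We extend it to hypersurfaces whose Levi form degenerates or changes signature. On any compact hypersurface in $\bC^{n+1}$, the $Q$-prime curvature has poles of finite order along the Levi-degenerate set, and it is CR invariant modulo differentials of forms with such poles. By regularizing its integral we obtain a numerical CR invariant for all real-analytic hypersurfaces, including the weakly pseudoconvex ones, and for an open dense set of smooth hypersurfaces. On the latter set its first variation is given by Fefferman's obstruction function. The invariant has no continuous extension to all smooth hypersurfaces. In $\bC^2$, our open dense set consists exactly of the hypersurfaces near which it is bounded.
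\end{abstract}

\maketitle

\section{Introduction}
The $Q$-prime curvature $Q'$ takes over, in CR geometry, the role that Branson's $Q$-curvature has in conformal geometry. Case and Yang \cite{CY} found it in dimension three, where its integral is a multiple of the Burns--Epstein invariant \cite{BE}. Hirachi \cite{H} constructed it in all dimensions. He proved that its integral $\TQ$ is a CR invariant for the boundary of a strictly pseudoconvex domain in a Stein manifold, by showing that the associated operator $P'$ is formally self-adjoint. Marugame \cite{M1} then proved both statements for all compact strictly pseudoconvex pseudo-Einstein manifolds. Other developments include the variational formula \cite{HMM}, a tractor construction \cite{CG}, an extension to embeddable strictly pseudoconvex three-manifolds without pseudo-Einstein contact forms \cite{T1}, and relatives of $\TQ$ attached to characteristic forms \cite{M2,T2,Ma}.

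All these results require a nondegenerate Levi form. For a bounded domain in $\bC^{n+1}$ with connected boundary, this already means strict pseudoconvexity. To reach any other domain, one has to integrate $Q'$ across the points where the Levi form degenerates, and there the integral diverges in general. We show here that the invariance theorem survives.

Let us describe the results for a compact hypersurface $M=\{\rho=0\}\subset\bC^{n+1}$. Let $L$ be its Levi form, $\lambda$ the Levi determinant, and $M_q$ the open set where $L$ is nondegenerate with $q$ negative eigenvalues. We regard $Q'$ as a form of top degree. Our first result needs no hypothesis on $L$: the form $Q'$ is $\lambda^{-k}$ times a smooth form, and a CR diffeomorphism changes it by
$$
d(\lambda^{-k}\varphi),\qquad \varphi\ \text{a smooth $2n$-form on }M,
$$
for some $k$. The operator $P'$ is self-adjoint modulo terms of the same kind (Theorem \ref{local-thm}). What remains is to find an integral for such singular forms that obeys Stokes' theorem. We put
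\begin{equation}\label{intro-zeta}
Z(s)=\sum_{q=0}^n e^{i\pi qs}\int_{M_q}|\lambda|^s\,Q',\qquad \Re s\gg0,
\end{equation}
and continue in $s$. The phases are those of $\det(L+i0)^s$, so one may think of \eqref{intro-zeta} as pushing $M$ into its complexification, away from the poles of $Q'$.

We call $M$ \emph{tame} if at each point some directional derivative of $L$ is positive definite on $\ker L$. Tame hypersurfaces form an open dense set in the $C^\infty$ topology, and for them $Z$ is entire. If $M$ is real-analytic, then $Z$ is meromorphic, and the order of its pole at $0$ is at most a CR invariant integer $\delta(M)\le 2n+1$, which is $0$ in the tame case (Proposition \ref{adm-prop}). Our main result, Theorem \ref{main-thm}, states that
$$
\TQ(M)=\lim_{s\to0}s^{\delta(M)}Z(s)
$$
\emph{is a CR invariant of every tame hypersurface and of every real-analytic hypersurface}. For strictly pseudoconvex $M$ it is the usual total $Q$-prime curvature. In general it is a complex number, and it can be non-real (Remark \ref{imag-rem}). When $\delta(M)>0$ it is a residue carried by the degenerate set. For instance, the weakly pseudoconvex domains
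$$
D_a=\{|w|^2+|z|^4+a|z|^6<1\}\subset\bC^2,\qquad a\ge0,
$$
have $\delta=1$ and $\TQ(\pa D_a)=-27\pi^2a^2/32$.

On tame hypersurfaces $\TQ$ depends smoothly on parameters, and the variational formula of \cite{HMM} remains true with the regularized integral (Theorem \ref{var-thm}). One would like to go further and extend $\TQ$ continuously to all smooth hypersurfaces. This is impossible in every dimension. Suppose that $M$ is pseudoconvex, or that $L$ has corank at most one, as is always the case in $\bC^2$. Then \emph{$\TQ$ is bounded on the tame hypersurfaces near $M$ if and only if $M$ is tame} (Corollary \ref{sharp-cor}). We do not know whether this equivalence holds for non-pseudoconvex hypersurfaces with points of corank two or more.

In the text we replace $\bC^{n+1}$ by any complex manifold with a volume form that is flat along $M$. This is the pseudo-Einstein condition in a form that makes sense at degenerate points. Thus Theorem \ref{main-thm} contains the invariance theorem of \cite{H} and, for embeddable manifolds, that of \cite{M1}.

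Here is the plan. In \S2 we solve the Monge--Amp\`ere equation in a ring of series with poles on the degenerate set. In \S3 we define $Q'$ and $P'$ in this ring and prove the local form of the invariance. The regularized integral and the main theorem are in \S4. The variation and the unboundedness of $\TQ$ are treated in \S5, and the example $D_a$ in \S6.

\begin{rem}
The recursion in \S2 is Fefferman's \cite{F}. Formula \eqref{Qres} is a local version of \cite[Th.\ 5.6]{H}, and the idea of deducing the invariance from that theorem is due to Marugame \cite[\S4]{M1}. Complex powers of the determinant of a hermitian matrix go back to G\aa rding's work on Riesz integrals \cite{G}. The continuation of complex powers by resolution of singularities is due to Bernstein--Gelfand \cite{BG} and Atiyah \cite{A}.
\end{rem}

\noindent
{\em Notations.} We set $N=n+2$, where $n\ge1$, and $d^c=\frac i2(\conj\pa-\pa)$, so that $dd^c=i\pa\conj\pa$. The indices $I,J$ range over $0,\dots,n$ and the indices $\alpha,\beta$ over $1,\dots,n$.

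\section{The Monge--Amp\`ere equation at degenerate points}

\subsection{Forms with poles}
Let $X$ be a complex manifold of dimension $n+1$. By a \emph{hypersurface} we mean a compact $C^\infty$ real hypersurface $M=\{\rho=0\}\subset X$, with $d\rho\neq0$ on $M$, together with the side $\rho>0$. We orient $M$ as the boundary of this side and set
$$
\theta_\rho=-d^c\rho|_{TM},\qquad \vol_\rho=\theta_\rho\wedge d\theta_\rho^{\,n},\qquad L=-\pa\conj\pa\rho|_{T^{1,0}M}.
$$
CR diffeomorphisms are assumed to preserve $\theta_\rho$ up to a positive factor.

Let $\mu$ be a positive volume form near $M$. Take a local frame $Z_I$ of $T^{1,0}X$ with $Z_0\rho=1$ and $Z_\alpha\rho=0$, whose dual coframe $\theta^I$ satisfies $\mu=\prod_I i\theta^I\wedge\conj{\theta^I}$. The \emph{Levi determinant} $\lambda=\det(L_{\alpha\conj\beta})\in C^\infty(M)$ is independent of the frame, because
$$
d\rho\wedge d^c\rho\wedge(-dd^c\rho)^n=n!\,\lambda\,\mu\quad\text{along }M.
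$$
A change of $\rho$ or $\mu$ multiplies $\lambda$ by a smooth positive function. Let $M^\circ=\{\lambda\ne0\}$, and let $\calA^p$ be the space of $p$-forms $\lambda^{-k}\varphi$ on $M^\circ$, where $k\ge0$ and $\varphi$ is smooth on $M$. For elements of $\calA^{2n+1}$, the symbol $\equiv$ means equality modulo $d\calA^{2n}$.

\begin{defn}
The volume form $\mu$ is \emph{flat along $M$} if, in local holomorphic coordinates with euclidean volume form $\mu_0$, one has $dd^c\log(\mu/\mu_0)=O(\rho^\infty)$.
\end{defn}

The euclidean volume form of $\bC^{n+1}$ is flat along every hypersurface. If $M$ is strictly pseudoconvex, the pseudo-Einstein contact forms are exactly the forms $\lambda^{-1/N}\theta_\rho$ with $\mu$ flat along $M$; see \cite[Prop.\ 5.1, Lem.\ 5.3]{H}.

Fix a collar $M\times(-c,c)$ whose second coordinate is $\rho$. Let $\calF^p$ be the space of formal series
$$
\eta=\sum_{j\ge j_0}\rho^j(d\rho\wedge\varphi_j+\psi_j),\qquad \varphi_j\in\calA^{p-1},\quad\psi_j\in\calA^p,\quad j_0\in\mathbb Z.
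$$
Smooth forms near $M$ are mapped to $\calF^p$ by Taylor expansion. Exterior products, $d$, $d^c$ and the decomposition into types are all defined on these series. For $\eta\in\calF^{2n+2}$ we put $\res\eta=\varphi_{-1}$, and we write $\eta\sim\eta'$ if $\res\eta\equiv\res\eta'$. For $\eta\in\calF^{2n+1}$ we have $\res d\eta=-d\varphi_{-1}$, and hence
\begin{equation}\label{exact}
d\eta\sim0.
\end{equation}

\subsection{Fefferman's approximate solution}
Consider
$$
u=-\log\rho+\frac1N\log|\lambda|+v,\qquad v\in\rho\,\calA^0[[\rho]].
$$
Then $du\in\calF^1$ and $\omega=dd^cu\in\calF^2$.

To count orders we use the coframe $\rho^{-1}\theta^0$, $\rho^{-1/2}\theta^\alpha$ and its conjugate. In this coframe the components of $du$ and $\omega$ are $O(1)$. If $f=O(\rho^j)$, the components of $df$ and $dd^cf$ are $O(\rho^j)$. Set $\omega_1=\rho^{-2}d\rho\wedge d^c\rho$ and $\omega_2=-\rho^{-1}dd^c\rho$. Up to terms of higher order, $\omega$ is $\omega_1+\omega_2$, and $dd^c(a\rho^j)$ is $a\rho^j(j(j-1)\omega_1-j\omega_2)$ for $a\in\calA^0$. It follows that
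\begin{equation}\label{volume}
\omega^{n+1}=-(n+1)\rho^{-N}(1+O(\rho))\,d\rho\wedge\vol_\rho=(1+O(\rho))\,\Theta,
\end{equation}
where
$$
\Theta=(n+1)!\,\lambda\rho^{-N}e^{Nv}\mu=\pm(n+1)!\,e^{Nu}\mu .
$$
Since $\lambda$ is invertible in $\calA^0$, we can divide by $\omega^{n+1}$. For $f,h\in\calF^0\cup\{u\}$ we define $\Delta f$ and $\langle f,h\rangle=\langle h,f\rangle$ in $\calF^0$ by
$$
\Delta f\cdot\omega^{n+1}=-(n+1)\,dd^cf\wedge\omega^n,\qquad
\langle f,h\rangle\,\omega^{n+1}=(n+1)\,df\wedge d^ch\wedge\omega^n.
$$
The same count of orders gives $\langle u,u\rangle=1+O(\rho)$, $\langle u,f\rangle=O(\rho)$ for smooth $f$, and
\begin{equation}\label{indicial}
\Delta(a\rho^j)=j(n+1-j)\,a\rho^j+O(\rho^{j+1}).
\end{equation}

\begin{lem}\label{feff-lem}
There exists $v$, unique modulo $O(\rho^N)$, such that
\begin{equation}\label{MA}
\omega^{n+1}=\big(1+\calO\rho^N+O(\rho^{N+1})\big)\,\Theta
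\end{equation}
for some $\calO\in\calA^0$. The function $\calO$ does not depend on the choice of $v$.
\end{lem}

\begin{proof}
Adding $a\rho^j$, $j\ge1$, to $v$ multiplies $\omega^{n+1}$ by $1-\Delta(a\rho^j)+O(\rho^{2j})$ and $\Theta$ by $e^{Na\rho^j}$. By \eqref{indicial}, their ratio is multiplied by
$$
1-(j+1)(N-j)\,a\rho^j+O(\rho^{j+1}).
$$
This determines the coefficients of $\rho,\dots,\rho^{N-1}$ in $v$ one after another. The later coefficients do not affect $\calO$.
\end{proof}

From now on $u$ satisfies \eqref{MA}. Over $M^\circ$, the series $r=e^{-u}$ is Fefferman's defining function and $\calO$ is the \emph{obstruction function}, trivialized by $\rho$. By uniqueness, $u$ modulo $O(\rho^N)$ is independent of $\rho$ and of the collar.

\section{$Q$-prime curvature and $P$-prime operator}

\subsection{Definitions}
Let $\mu$ be flat along $M$, and let $\calP$ be the space of smooth real functions $f$ near $M$ with $dd^cf=O(\rho^\infty)$. Set
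$$
\calD=\prod_{j=1}^n\big(\Delta-j(n+1-j)\big).
$$
If $E\in\calF^0$ is $O(\rho)$, then $\calD E=O(\rho^{n+1})$ by \eqref{indicial}. We can therefore put
$$
[E]=(\rho^{-n-1}\calD E)|_{\rho=0}\,\vol_\rho\in\calA^{2n+1}.
$$

\begin{defn}
The \emph{$Q$-prime curvature} and the \emph{$P$-prime operator} of $(M,\mu)$ are
$$
Q'=[\,2-2\langle u,u\rangle\,],\qquad P'f=[\,2\langle u,f\rangle\,],\quad f\in\calP.
$$
\end{defn}

The ambiguity of $v$ changes $\calD E$ only by $O(\rho^N)$ in both cases, and $\vol_{a\rho}=a^{n+1}\vol_\rho$. Hence $Q'$ and $P'$ depend only on $M$ and $\mu$.

On a strictly pseudoconvex hypersurface these are the objects of \cite{H}. There they are defined as the boundary values of $\wt\Delta^{n+1}(l+u)^2$ and $-\wt\Delta^{n+1}(f(l+u))$, where $\wt\Delta$ is the ambient Laplacian and $l=\log r_\sharp$ is the logarithm of the ambient defining function. By \cite[\S3.1]{H}, we have $r_\sharp\wt\Delta=\Delta+\pa_l(\pa_l+n+1)$ on functions of $l$ and the point of $X$. Since $\Delta u=-(n+1)$, this gives
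$$
r_\sharp\wt\Delta(l+u)^2=2-2\langle u,u\rangle,\qquad
-r_\sharp\wt\Delta\big(f(l+u)\big)=2\langle u,f\rangle,
$$
and $\wt\Delta^n(r_\sharp^{-1}E)=r_\sharp^{-n-1}\calD E$.

\subsection{Invariance modulo exact forms}

\begin{thm}\label{local-thm}
Let $M$ be a hypersurface with arbitrary Levi form, and let $\mu$ be flat along $M$. Then
\begin{equation}\label{Qres}
Q'\equiv 2(-1)^n(n!)^2\res\,(du\wedge d^cu\wedge\omega^n).
\end{equation}
The class of $Q'$ in $\calA^{2n+1}/d\calA^{2n}$ is independent of $\mu$ and is preserved by CR diffeomorphisms. Moreover, $f_1P'f_2\equiv f_2P'f_1$ for all $f_1,f_2\in\calP$.
\end{thm}

\begin{proof}
Let $f\in\calP$ and $E=O(\rho)$. By \eqref{volume}, $\res(f\,\calD E\,\omega^{n+1})=-(n+1)f[E]$. For any $h\in\calF^0$ we have
$$
f\,dd^ch\wedge\omega^n=d\big((f\,d^ch-h\,d^cf)\wedge\omega^n\big),
$$
so that $f\Delta h\,\omega^{n+1}\sim0$ by \eqref{exact}. Thus only the constant term $(-1)^n(n!)^2$ of the polynomial $\calD$ contributes, and
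\begin{equation}\label{bracket}
f[E]\equiv\frac{(-1)^{n+1}(n!)^2}{n+1}\res(fE\,\omega^{n+1}).
\end{equation}
Taking $f=1$ and using $\omega^{n+1}=d(d^cu\wedge\omega^n)\sim0$, we obtain \eqref{Qres}.

Next let $\eta\in\calF^1$. Applying \eqref{exact} to $du\wedge d^cu\wedge\eta\wedge\omega^{n-1}$ gives
\begin{equation}\label{key}
du\wedge\eta\wedge\omega^n\sim du\wedge d^cu\wedge d\eta\wedge\omega^{n-1}.
\end{equation}
The right-hand side vanishes if $d\eta$ has no component of type $(1,1)$. This is the case for $\eta=f_1d^cf_2-f_2d^cf_1$. By \eqref{bracket}, the difference $f_1P'f_2-f_2P'f_1$ is congruent to a constant multiple of $\res(du\wedge\eta\wedge\omega^n)$. This proves the last assertion.

Any other flat volume form is $\wh\mu=e^{N\up}\mu$ with $\up\in\calP$. For it, $\wh u=u-\up$ solves \eqref{MA}, and $\wh\omega=\omega$ in $\calF^2$. Therefore
$$
d\wh u\wedge d^c\wh u\wedge\omega^n-du\wedge d^cu\wedge\omega^n
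=-2\,du\wedge d^c\up\wedge\omega^n+d(\up\,d^c\up\wedge\omega^n)\sim0
$$
by \eqref{key}, and \eqref{Qres} gives $\wh Q'\equiv Q'$.

Finally, let $F\colon M\to M'$ be a CR diffeomorphism. It has a smooth extension with $\conj\pa F=O(\rho^\infty)$, whose Taylor series along $M$ is unique; see \cite[Ch.\ 9]{Bo}. The extension is a diffeomorphism near $M$ and preserves the chosen sides. It commutes with $d^c$ on formal series, and it pulls back a flat volume form $\mu'$ to a flat one. Hence $F^*Q'_{\mu'}=Q'_{F^*\mu'}\equiv Q'_\mu$.
\end{proof}

The proof does not use compactness, so the theorem also holds on open subsets of $M$.

\section{Total $Q$-prime curvature}

\subsection{The regularized integral}
Let $q$ be the number of negative eigenvalues of $L$, a locally constant function on $M^\circ$. For $\Re s>0$ define a continuous function on $M$ by
$$
\Lambda^s=e^{i\pi qs}|\lambda|^s\ \text{ on }M^\circ,\qquad \Lambda^s=0\ \text{ on }M\setminus M^\circ.
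$$
The sign of $\lambda$ is $(-1)^q$, so $\lambda^{-k}\Lambda^s=\Lambda^{s-k}$.

\begin{defn}
The hypersurface $M$ is \emph{admissible} if $\Lambda^s$ extends to a distribution-valued meromorphic function of $s\in\bC$ whose poles at $0,-1,-2,\dots$ have bounded order. We denote the largest of these orders by $\delta=\delta(M)\ge0$. For $\psi=\lambda^{-k}\varphi\in\calA^{2n+1}$, let $Z_\psi(s)=\langle\Lambda^{s-k},\varphi\rangle$ be the continuation of $\int_{M^\circ}\Lambda^s\psi$, and set
$$
\int_M^*\psi=\lim_{s\to0}s^{\delta}Z_\psi(s).
$$
\end{defn}

If $M=M^\circ$, this is the ordinary integral.

\begin{lem}\label{stokes-lem}
Admissibility, $\delta$ and $\int_M^*$ are independent of $\rho$ and $\mu$, and are preserved by CR diffeomorphisms. One has $\int_M^*d\psi=0$ for all $\psi\in\calA^{2n}$.
\end{lem}

\begin{proof}
Each of these changes keeps $q$ and replaces $\lambda$ by $e^h\lambda$ with $h$ smooth. Then $\Lambda^s$ becomes $e^{sh}\Lambda^s$, which has poles of the same orders. The function $Z_{\lambda^{-k}\varphi}(s)$ becomes $\langle\Lambda^{s-k},e^{sh}\varphi\rangle$, which has the same coefficient of $s^{-\delta}$.

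If $\psi\in\calA^{2n}$ and $\Re s$ is large, then $\Lambda^s\psi$, extended by zero, is a $C^1$ form on $M$. Stokes' theorem gives
$$
Z_{d\psi}(s)=-s\,Z_{\lambda^{-1}d\lambda\wedge\psi}(s).
$$
After multiplication by $s^\delta$, the right-hand side vanishes at $s=0$.
\end{proof}

\subsection{Tame and real-analytic hypersurfaces}
Let $Y\in T_pM$ and $Z\in\ker L_p$. The number $(YL)(Z,\conj Z)=Y(L(Z,\conj Z))$ does not depend on how $Z$ is extended to a section of $T^{1,0}M$. Thus $YL$ is a hermitian form on $\ker L_p$. A change of $\rho$ multiplies it by a positive number.

\begin{defn}
The hypersurface $M$ is \emph{tame at $p$} if $YL$ is positive definite on $\ker L_p$ for some $Y\in T_pM$. It is \emph{tame} if it is tame at every point.
\end{defn}

The condition is empty on $M^\circ$. At a point of corank one it says that $d\lambda\neq0$.

\begin{prop}\label{adm-prop}
{\rm(i)} A tame hypersurface is admissible with $\delta=0$. In fact $\Lambda^s$ is entire, is continuous in $\rho$ for the $C^\infty$ topology, and depends smoothly on parameters in smooth families.

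{\rm(ii)} Tame hypersurfaces form an open dense set in the $C^\infty$ topology.

{\rm(iii)} A real-analytic hypersurface is admissible with $\delta\le2n+1$.
\end{prop}

\begin{proof}
(i) The assertion is local. Take coordinates $x$ centered at $p$ with $\pa_1=Y$ at $p$, and write $L(x)$ as a hermitian matrix. For large $c$ we have $\pa_1L(0)+2cL(0)^2>0$. After changing the frame by the matrix $1+cx_1L(0)$, we may thus assume that $\pa_1L>0$ near $p$. A smooth positive factor in $\lambda$ is harmless, so we take $\lambda=\det L$.

We use almost analytic extensions as in \cite[\S3.1]{Ho}. Fix a large integer $K$, and for a smooth function $h$ put
$$
h_y=\sum_{j=0}^K\frac{(iy)^j}{j!}\pa_1^jh,\qquad\text{so that}\quad(\pa_y-i\pa_1)h_y=O(y^K).
$$
There are $c',y_0>0$ such that $(L_y-L_y^*)/2i\ge c'y$ for $0<y\le y_0$. So the eigenvalues of $L_y$ have imaginary part at least $c'y$, and $\|L_y^{-1}\|\le(c'y)^{-1}$. Define $(\det L_y)^s=\exp(s\operatorname{tr}\log L_y)$ with the principal logarithm. This function is $O(y^{-n|s|})$, locally uniformly in $s$. If $\Re s>0$, it converges boundedly to $\Lambda^s$ as $y\to0$.

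For a test function $\varphi$ supported near $p$, let $I(y,s)=\int\varphi_y(\det L_y)^sdx$. Then
$$
\pa_yI=\int(\pa_y-i\pa_1)\big(\varphi_y(\det L_y)^s\big)dx=O\big(y^{K-1-n|s|}\,\|\varphi\|_{C^{K+1}}\big).
$$
Hence
$$
I(y_0,s)-\int_0^{y_0}\pa_yI(y,s)\,dy
$$
is holomorphic for $n|s|<K-1$, and it equals $\langle\Lambda^s,\varphi\,dx\rangle$ when also $\Re s>0$. As $K$ is arbitrary, $\Lambda^s$ is entire. The estimates are uniform under small perturbations of $L$, and each derivative in a parameter costs at most a factor $y^{-1}$. This gives the remaining claims.

(ii) Openness follows from compactness, since $\pa_1L>0$ is an open condition. For density, let $S_k$ be the manifold of $2$-jets of real functions on $X$ with value $0$, nonzero differential and Levi form of corank $k$. Choose finitely many functions $f_j$ whose $2$-jets span the jet space at each point near $M$. By Sard's theorem, for almost all small $t$ the $2$-jet of $\rho+\sum t_jf_j$ is transversal to every $S_k$. The normal space at $L_p$ to the hermitian forms of corank $k$ is the space of hermitian forms on $\ker L_p$. So transversality means that $Y\mapsto YL$ maps onto this space, which implies tameness.

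(iii) Near a given point we may take $\lambda$ real-analytic, and we may assume $\lambda\not\equiv0$. We use Hironaka's theorem in the form stated in \cite{A}: there is a proper real-analytic map $\pi$ from a manifold onto a neighborhood of the point, which is an isomorphism over $\{\lambda\ne0\}$, such that $\lambda\circ\pi$ is locally a unit times a monomial $\prod x_j^{k_j}$. On each open coordinate orthant, $q\circ\pi$ and the sign of the Jacobian of $\pi$ are constant. Thus $\langle\Lambda^s,\varphi\rangle$ is a finite sum of integrals
$$
\int_{x_1,\dots,x_{2n+1}>0}\ \prod_j x_j^{k_js}\,\varphi'(x,s)\,dx,
$$
where $\varphi'$ is smooth with compact support in $x$, entire in $s$, and continuous and linear in $\varphi$. Integration by parts continues these meromorphically, and each variable contributes at most a simple pole.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main-thm}
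Let $M$ be a compact hypersurface with a volume form $\mu$ that is flat along $M$. Suppose that $M$ is tame, or real-analytic, or more generally admissible. Then the \emph{total $Q$-prime curvature}
$$
\TQ(M)=\int_M^*Q'
$$
is independent of $\mu$ and is a CR invariant of $M$. Moreover,
$$
\int_M^*(f_1P'f_2-f_2P'f_1)=0\qquad\text{for all }f_1,f_2\in\calP.
$$
If $M$ is strictly pseudoconvex, then $\TQ(M)$ is the invariant of \cite{H}.
\end{thm}

\begin{proof}
Combine Theorem \ref{local-thm}, Lemma \ref{stokes-lem} and Proposition \ref{adm-prop}.
\end{proof}

Biholomorphisms between bounded pseudoconvex domains in $\bC^{n+1}$ with real-analytic boundary extend to diffeomorphisms of the closures \cite{BL}. So $\delta(\pa D)$ and $\TQ(\pa D)$ are biholomorphic invariants of such a domain $D$.

\section{Variation and unboundedness}
In this section $\mu$ is a fixed volume form that is flat on a whole neighborhood of $M$, as in $\bC^{n+1}$. Then $\TQ$ is defined for all tame hypersurfaces near $M$.

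\subsection{Variational formula}

\begin{thm}\label{var-thm}
The invariant $\TQ$ is continuous on the set of tame hypersurfaces. If $M_t=\{\rho_t=0\}$ is a smooth family of tame hypersurfaces, then $\TQ(M_t)$ is smooth in $t$, and
\begin{equation}\label{variation}
\frac{d}{dt}\Big|_{t=0}\TQ(M_t)=2(-1)^{n+1}n!\,(n+2)!\int_{M_0}^*\dot\rho\,\calO\vol_\rho .
\end{equation}
\end{thm}

\begin{proof}
Choose diffeomorphisms $\Phi_t$ with $\Phi_0=\mathrm{id}$ and $\rho_t\circ\Phi_t=\rho_0$, and use them to identify the collars. All coefficients in \S\S2--3 are then powers of $\lambda_t^{-1}$ times smooth expressions in finitely many derivatives of the data. So continuity and smoothness follow from Proposition \ref{adm-prop}\,(i). We have
$$
\pa_tZ_{\psi_t}(s)=Z_{\pa_t\psi_t}(s)+s\,Z_{\lambda_t^{-1}(\pa_t\lambda_t)\psi_t}(s),
$$
first for large $\Re s$ and then for all $s$. Hence $\pa_t$ commutes with $\int^*$.

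A dot denotes the derivative at $t=0$ taken at a fixed point of $X$. Let $W=du\wedge d^cu\wedge\omega^n$. The derivative of $\Phi_t^*W_t$ differs from $\dot W$ by a Lie derivative of $W$, which is exact. By \eqref{Qres} it is therefore enough to find $\res\dot W$. Note that $\dot u=-\dot\rho/\rho+O(1)$ lies in $\calF^0$. From \eqref{key} with $\eta=d^c\dot u$ we get
\begin{align*}
\dot W&=2\,d\dot u\wedge d^cu\wedge\omega^n+n\,du\wedge d^cu\wedge dd^c\dot u\wedge\omega^{n-1}\\
&\sim N\,d\dot u\wedge d^cu\wedge\omega^n\sim-N\dot u\,\omega^{n+1}.
\end{align*}
Write $\omega^{n+1}=\Theta+\Xi$. By \eqref{MA}, the form $\Xi$ has no pole in $\rho_t$ for any $t$, and
$$
\Xi=-(n+1)\,\calO\,d\rho\wedge\vol_\rho+O(\rho).
$$
The form $N\dot u\,\Theta=\dot\Theta$ is the difference of the exact form $(n+1)dd^c\dot u\wedge\omega^n$ and the form $\dot\Xi$, which has no pole. Thus $\dot W\sim-N\dot u\,\Xi$, that is,
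$$
\res\dot W\equiv-(n+1)(n+2)\,\dot\rho\,\calO\vol_\rho .
$$
This proves \eqref{variation}.
\end{proof}

\subsection{The pole of the obstruction function}
Let $\lambda_\alpha=Z_\alpha\lambda$, let $L^{\alpha\conj\beta}$ be the inverse of $L_{\alpha\conj\beta}$, and put
$$
\kappa=\sum\lambda L^{\alpha\conj\beta}\lambda_\alpha\lambda_{\conj\beta}.
$$
This function is smooth on $M$, since $\lambda L^{\alpha\conj\beta}$ is the cofactor matrix.

\begin{lem}\label{pole-lem}
There is a constant $b_n<0$, depending only on $n$, such that
$$
\calO=\lambda^{-3N}(b_n\kappa^N+\lambda h)
$$
with $h$ smooth on $M$. In a smooth family of hypersurfaces, $h$ can be taken smooth in the parameters.
\end{lem}

\begin{proof}
We work locally. Let $\sigma=\rho/\lambda^3$ and $\vartheta=\rho\,\pa_\rho$, and let $\calR$ be the ring of power series in $\sigma$ whose coefficients are smooth on $M$. It contains the Taylor series of all smooth functions on $X$. If $Y$ is tangent to the level sets of $\rho$ and $f\in\calR$, then
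\begin{equation}\label{tangential}
Yf\in-3\lambda^{-1}(Y\lambda)\,\vartheta f+\calR.
\end{equation}
Write $Z_I=\rho_I\pa_\rho+Y_I$ with $Y_I$ tangential; thus $\rho_0=1$ and $\rho_\alpha=0$. The components of $\pa\conj\pa u$ are
$$
g_{I\conj J}=\rho_I\rho_{\conj J}u_{\rho\rho}+\rho_{I\conj J}u_\rho+\rho_I\conj Y_{\!J}u_\rho+\rho_{\conj J}Y_Iu_\rho+Y_I\conj Y_{\!J}u+Y_{I\conj J}u,
$$
where $\rho_{I\conj J}$ are the components of $\pa\conj\pa\rho$ and $Y_{I\conj J}$ are smooth tangential vector fields. Suppose that $v\in\sigma\calR$, and set
$$
A=1+\vartheta^2v-\vartheta v,\qquad B=1-\vartheta v,\qquad C=-\tfrac1N+3\vartheta(3\vartheta+1)v .
$$
Then \eqref{tangential} gives
\begin{align*}
\rho^2g_{0\conj0}&\in A+\lambda\calR,\\
\rho\,g_{\alpha\conj0}&\in-3\lambda^{-1}\lambda_\alpha\vartheta^2v+\calR,\\
\rho\,g_{\alpha\conj\beta}&\in BL_{\alpha\conj\beta}+\lambda\sigma C\lambda_\alpha\lambda_{\conj\beta}+\lambda^2\calR .
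\end{align*}
We have $\omega^{n+1}/\Theta=e^{-Nv}\lambda^{-1}\rho^N\det(g_{I\conj J})$. Taking the Schur complement of $g_{0\conj0}$, we find
\begin{equation}\label{leading}
\frac{\omega^{n+1}}{\Theta}\in e^{-Nv}\Big(AB^n+\kappa\sigma B^{n-1}\big(AC-9(\vartheta^2v)^2\big)\Big)+\lambda\calR .
\end{equation}
By induction, the recursion of Lemma \ref{feff-lem} stays in $\calR$. Modulo $\lambda\calR$, it gives for $v$ a universal polynomial in $\kappa\sigma$, and for $\calO\rho^N$ a universal multiple $b_n(\kappa\sigma)^N$. The same holds with parameters.

It remains to show that $b_n<0$. In coordinates $(z,w)\in\bC^n\times\bC$, put $x=z^1+\conj{z^1}$ and $y=w+\conj w$, and consider
\begin{equation}\label{model}
\rho=y-\phi,\qquad\phi=\frac{x^3}6+\sum_{\alpha\ge2}|z^\alpha|^2,
\end{equation}
with the collar given by translations in $y$. Here $\lambda=x$ and $\kappa=1$. If $v$ is a polynomial in $\sigma$ with constant coefficients, all the error terms above vanish. So the recursion yields such a $v$ with
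\begin{equation}\label{modelMA}
\det(\pa\conj\pa u)=e^{Nu}\big(1+b_n\sigma^N+O(\sigma^{N+1})\big),\qquad x>0 .
\end{equation}

We make a Legendre transform in $y$. Take $\tau=-1/u_y=\rho/B$ as a variable in place of $y$, and regard $\psi=y+\tau u$ as a function of $(z,\tau)$. Then $\psi_\tau=u$ and $\psi_\alpha=\tau u_\alpha$, where $u_\alpha$ is taken at fixed $y$. Differentiating once more gives
$$
\psi_{\alpha\conj\beta}=\tau\Big(u_{\alpha\conj\beta}-\frac{u_{\alpha y}u_{y\conj\beta}}{u_{yy}}\Big),\qquad u_{yy}=-\frac1{\tau^3u_\tau}.
$$
Hence $\det(\psi_{\alpha\conj\beta})=-\tau u_\tau\cdot\tau^N\det(\pa\conj\pa u)$. With $\zeta=\tau/x^3=\sigma+O(\sigma^2)$, we can write
$$
u=-\log\tau+\frac1N\log\big(xH(\zeta)\big),\qquad H=1+\sum_{j\ge1}H_j\zeta^j,\quad\log H=\sum_{j\ge1}\gamma_j\zeta^j .
$$
Since $\psi=\phi+\int_0^\tau u\,d\tau$, we have $\det(\psi_{\alpha\conj\beta})=\psi_{xx}$. After division by $x$, equation \eqref{modelMA} becomes
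$$
1-\frac\zeta N+\frac1N\sum_{j\ge1}e_j\gamma_j\zeta^{j+1}=H-\frac{\zeta H'}N+b_n\zeta^N+O(\zeta^{N+1}),
$$
where $e_j=3j(3j+1)/(j+1)>0$. Comparing coefficients, we get
$$
(N-1)H_1=-1,\qquad(N-j-1)H_{j+1}=e_j\gamma_j\quad(1\le j\le N-2),
$$
and $Nb_n=e_{N-1}\gamma_{N-1}$. If $H_1,\dots,H_j$ are negative, so is $\gamma_j$, because $\log H=-\sum_k(1-H)^k/k$. By induction $\gamma_{N-1}<0$, and thus $b_n<0$.
\end{proof}

Near a point of corank one, let $\ell=\pm\lambda$, with the sign chosen so that $\ell$ is a positive multiple of the small eigenvalue of $L$. There $\Lambda^s=e^{i\pi q's}(\ell+i0)^s$ for a constant $q'$. So on a tame hypersurface $\int^*$ interprets $\ell^{-k}$ as the distribution $(\ell+i0)^{-k}$.

\begin{rem}\label{imag-rem}
Suppose that $M$ is tame and has a point where $\lambda=0$ and $\kappa\ne0$. A small tame perturbation of a hypersurface containing a neighborhood of the origin in \eqref{model} is an example. Take $\dot\rho=\chi\ell^{3N-2}$, with a bump function $\chi\ge0$ supported near that point. By Lemma \ref{pole-lem}, the integrand in \eqref{variation} is $\chi\ell^{-1}$ times a nowhere vanishing real form. The imaginary part of $(\ell+i0)^{-1}$ is $-\pi$ times the Dirac measure. Hence $\Im\TQ$ is not constant near $M$.
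\end{rem}

\subsection{Unboundedness}

\begin{thm}\label{blow-thm}
Suppose that there are $p\in M$ and $0\ne Z\in\ker L_p$ such that $(YL)(Z,\conj Z)=0$ for all $Y\in T_pM$. Then $\TQ$ is unbounded on the tame hypersurfaces in every $C^\infty$ neighborhood of $M$.
\end{thm}

\begin{cor}\label{sharp-cor}
Suppose that $L\ge0$ everywhere, or that $L$ has corank at most one everywhere. Then $\TQ$ is bounded on the tame hypersurfaces in some neighborhood of $M$ if and only if $M$ is tame. In the first case this means that $M$ is strictly pseudoconvex.
\end{cor}

\begin{proof}
If $L\ge0$ and $Z\in\ker L_p$, then $L(Z,\conj Z)$ has a minimum at $p$. So every degenerate point satisfies the hypothesis of Theorem \ref{blow-thm}. At a point of corank one, that hypothesis is the negation of tameness. Boundedness near a tame hypersurface follows from Theorem \ref{var-thm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blow-thm}]
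Suppose that $\TQ$ is bounded on the tame members of an open neighborhood of $M$. We may replace $M$ by any hypersurface in this neighborhood.

\emph{Step 1. Reduction to a Morse point.} Choose holomorphic coordinates centered at $p$ such that $Z=\pa/\pa z^1$ and
$$
\rho=w+\conj w-\phi(x),\qquad x=(z,\Im w)\in\bR^{2n+1},\qquad\phi=O(|x|^2).
$$
We use the frame $\pa_\alpha-(\rho_{z^\alpha}/\rho_w)\pa_w$ of $T^{1,0}M$. All perturbations of $\phi$ below are cut off away from $0$. Adding $f=O(|x|^k)$, $k\ge2$, to $\phi$ changes $L_{\alpha\conj\beta}$ by $f_{\alpha\conj\beta}+O(|x|^{k-1})$.

First add a small multiple of $\sum_{\alpha\ge2}|z^\alpha|^2$. This leaves $L_{1\conj1}$ unchanged near $0$ and makes the block $L'=(L_{\alpha\conj\beta}(0))_{\alpha,\beta\ge2}$ invertible. Now $L_p$ has corank one and $d\lambda(0)=0$. Next add a real quartic polynomial $f$. This changes the quadratic part of $\det L$ by $f_{1\conj1}\det L'$, and $f_{1\conj1}$ can be any real quadratic form. We may therefore assume that $0$ is a nondegenerate critical point of $\lambda$. Then $M$ is tame on a punctured neighborhood of $p$. Finally, apply the proof of Proposition \ref{adm-prop}\,(ii) outside this neighborhood, with perturbations that vanish near $p$. This makes $M$ tame at all points other than $p$.

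\emph{Step 2. An upper bound for the variation.} For a smooth $f$ supported near $0$, let $M_{t,\epsilon}$ be defined by $\phi+t|z^1|^2+\epsilon f$. By the Morse lemma with parameters, there are coordinates $\xi=\xi(x,t,\epsilon)$ near $0$ in which
$$
\ell=m(t,\epsilon)+S(\xi),
$$
where $S$ is a fixed nondegenerate quadratic form. At the origin we have $m=0$, $\pa_tm=\pa_t\ell>0$ and $\pa_\epsilon m=\pa_\epsilon\ell$. We may use $(m,\epsilon)$ as parameters, and $M_{t,\epsilon}$ is tame for $m\ne0$.

Away from $p$, the contribution to $\TQ(M_{t,\epsilon})$ is smooth in $(m,\epsilon)$, since the proof of Proposition \ref{adm-prop}\,(i) is local. Near $p$, for $m>0$, it has the form
\begin{equation}\label{fourier}
\int\frac{h\,d\xi}{(m+S+i0)^{k}}=\frac{(-i)^k}{(k-1)!}\int_0^\infty\tau^{k-1}e^{i\tau(m+i0)}\Big(\int h\,e^{i\tau S}d\xi\Big)d\tau,
\end{equation}
where $h(\xi,m,\epsilon)$ is smooth with compact support in $\xi$. By stationary phase \cite[\S7.7]{Ho}, the inner integral has an asymptotic expansion in the powers $\tau^{-n-1/2-j}$, $j\ge0$, which can be differentiated in the parameters. For $\nu\in\frac12+\mathbb Z$ we have
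\begin{equation}\label{gamma}
\int_1^\infty\tau^{\nu-1}e^{i\tau(m+i0)}d\tau=\Gamma(\nu)(-im)^{-\nu}+(\text{an entire function of }m).
\end{equation}
Expanding the coefficients in $m$, we conclude that
$$
\TQ(M_{t,\epsilon})=\sum_{j=j_0}^0a_j(\epsilon)\,m^{j+1/2}+(\text{a $C^1$ function on }m\ge0)
$$
with smooth $a_j$. Boundedness forces $a_j=0$ for $j<0$. Let $V(m)$ be the derivative of $\TQ(M_{t,\epsilon})$ in $\epsilon$ at $\epsilon=0$, with $t$ fixed. Then
$$
V(m)=\tfrac12a_0(0)\,m^{-1/2}\,\pa_\epsilon m(t,0)+O(1).
$$
If $f=O(|x|^3)$, then $\pa_\epsilon m(0,0)=0$, and so $\pa_\epsilon m(t,0)=O(m)$. Thus, as $m\downarrow0$,
\begin{equation}\label{upper}
V=O(m^{-1/2})\ \text{ for all }f,\qquad V=O(1)\ \text{ if }f=O(|x|^3).
\end{equation}

\emph{Step 3. A perturbation that violates the bound.} Set $\epsilon=0$ and fix Morse coordinates for the family $M_{t,0}$. By \eqref{variation}, $V$ is a nonzero constant multiple of $\int^*f\,\calO\vol_\rho$. We use $(\xi,\ell)$ as coordinates on the $(x,t)$-space and put $K=3N-1$. The form $\vol_\rho$ is $\lambda$ times a nowhere vanishing form. So Lemma \ref{pole-lem} and Taylor expansion in $\ell$ give
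$$
\calO\vol_\rho=\sum_{k=1}^KR_k(\xi)\,\ell^{-k}d\xi+(\text{a smooth form}),
$$
where $R_K$ is a unit times $\kappa^N|_{\ell=0}$. On $\ell=0$ we have $\kappa=c\,|ZS|^2+O(|\xi|^3)$ with $c\ne0$. Here $ZS$ is the derivative of $S$ along the constant vector $Z$, which is a nonzero linear form because $S$ is nondegenerate. Hence $R_K$ vanishes to order exactly $2N$ at $0$, and
$$
e:=\min_k(\operatorname{ord}_0R_k-2k)\le2N-2K=-4n-6.
$$
Let $R_k^0$ be the homogeneous part of $R_k$ of degree $e+2k$. These degrees are distinct, so the polynomial
$$
R^0=\sum_k\frac{(-i)^k}{(k-1)!}R_k^0
$$
is nonzero. Its degree is at most $e+2K\le2n+4$.

For a polynomial $h$, let $G(h)$ be the oscillatory integral $\int h\,e^{iS}d\xi$. After a complex linear substitution in $h$, the functional $G/G(1)$ is the mean for the standard Gaussian measure. Therefore the bilinear form $G(h_1h_2)$ is nondegenerate on the polynomials of degree at most $2n+4$. Choose a monomial $f^0$ of degree $d\le2n+4$ with $G(f^0R^0)\ne0$. Then $d+e$ is even, and
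$$
\nu:=-\tfrac12(d+e+2n+1)\ge\tfrac12(2n+5-d)\ge\tfrac12 .
$$
We have $x=T\xi+O(|\xi|^2+|m|)$ with $T$ invertible. Take $f(x)=f^0(T^{-1}x)$ near $0$. Every Taylor monomial $\xi^\gamma m^j$ of $f-f^0(\xi)$ then satisfies $|\gamma|+2j>d$.

In \eqref{fourier}, a homogeneous Taylor term $h^0(\xi)$ of degree $j$ contributes $G(h^0)\,\tau^{-(j+2n+1)/2}$ to the inner integral. Applying this to $h=fR_k$, summing over $k$ and using \eqref{gamma}, we obtain
$$
\int^*f\,\calO\vol_\rho=G(f^0R^0)\,\Gamma(\nu)(-im)^{-\nu}+o(m^{-\nu}).
$$
If $d\ge3$, this contradicts the second estimate in \eqref{upper}. If $d\le2$, then $\nu\ge n+\frac32$, which contradicts the first.
\end{proof}

\section{A three dimensional example}
We compute the invariant for $M=\pa D_a$, where $D_a=\{|w|^2+|z|^4+a|z|^6<1\}$ and $a\ge0$. The Levi form degenerates only on the circle $z=0$. Near this circle we take $\mu=|w|^{-2}\mu_0$, with $\mu_0=i\,dz\wedge d\conj z\wedge i\,dw\wedge d\conj w$, and
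$$
\rho=-\log|w|^2-\phi,\qquad\phi=-\log(1-|z|^4-a|z|^6).
$$
Then $\vol_\rho=\lambda\,d\arg w\wedge i\,dz\wedge d\conj z$, where
$$
\lambda=\phi_{z\conj z}=|z|^2e^h,\qquad h=\log4+\tfrac94a|z|^2+O(|z|^4).
$$
The distribution $|z|^{2s}$ has simple poles at the negative integers. Hence $\delta(M)=1$, and $\int_M^*\psi$ depends only on the germ of $\psi$ along the circle. Since Theorem \ref{local-thm} is local, we may compute with this $\mu$.

In dimension three, by \cite[(1.3)]{H},
$$
Q'=\big(\Delta_b\Scal+\tfrac12\Scal^2-2|A|^2\big)\,\theta\wedge d\theta .
$$
Here $\Scal$ and $A$ are the Tanaka--Webster scalar curvature and torsion of $\theta=e^\up\theta_\rho$, with $\up=-\frac13\log\lambda$. We take covariant derivatives and trivialize densities by $\theta_\rho$, and put
$$
b=\up_1{}^1=-\frac{h_{z\conj z}}{3\lambda},\qquad c=\up_1\up^1 .
$$
The form $\theta_\rho$ has no torsion and has scalar curvature $3b$. The transformation rules \cite[Prop.\ 2.7]{H} give
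$$
\Scal=-b-2c,\qquad A_{11}=i(\up_{11}-\up_1\up_1).
$$
Modulo divergences with coefficients in $\calA^0$, Bochner's formula replaces $|\up_{11}|^2$ by $b^2-3bc$, and integration by parts replaces $\up_{11}\up^1\up^1$ by $-2bc$. So $|A|^2$ may be replaced by $b^2+bc+c^2$, and
$$
Q'\equiv-\frac32\,b^2\vol_\rho=-\frac{(h_{z\conj z})^2e^{-h}}{6|z|^2}\,d\arg w\wedge i\,dz\wedge d\conj z .
$$
Since $\int_{|z|<1}|z|^{2s-2}\,i\,dz\wedge d\conj z=2\pi/s$, we arrive at
$$
\TQ(\pa D_a)=-\frac16\Big(\frac{9a}4\Big)^2\cdot\frac14\cdot(2\pi)^2=-\frac{27\pi^2}{32}\,a^2 .
$$
In particular, $\TQ$ distinguishes all the domains $D_a$.

\end{document}
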